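\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dcol}{d_{\mathrm{col}}}
\begin{document}
\title{Crystalline Circuits Reach the Hashing Bound with Sublinear Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shallow random circuits are provably good quantum encoders. Much less is known about crystalline circuits, which repeat one pattern of Clifford gates throughout space and time. We prove that the dense good scrambling circuit of Sommers, Huse and Gullans, a brickwork of a single two-qubit gate, turns a periodic product state into a rate-$1/2$ code that reaches the hashing bound for every memoryless Pauli channel, with vanishing block error. This includes the optimal erasure threshold, previously seen numerically. The result holds at almost all depths between polylogarithmic and nearly linear in the system size, including an explicit sequence. At these depths the code distance on a long chain grows as a power of the depth. We also show that this growth is never linear, for any one-dimensional crystalline Clifford circuit on qubits with a periodic product input. Such circuits therefore cannot correct a constant rate of erasures at logarithmic depth, as random circuits do.
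\end{abstract}
\maketitle

\section{Introduction}
Random circuits are among the simplest sources of good quantum codes. In one dimension, numerics show that shallow random Clifford circuits approach the erasure capacity~\cite{Gullans} and the hashing bound for Pauli noise~\cite{Darmawan}. For two layers of random block gates, both limits have been proved at any superlogarithmic depth~\cite{Liu}. Random brickwork circuits provably correct errors at logarithmic depth~\cite{Liu,Kroll}. These proofs average over the gates and do not identify a circuit that works. Structured codes, such as Reed--Muller and quantum Tanner codes, also reach the erasure capacity~\cite{Kumar,Tanner}, but they are not built from a repeated local rule on a line.

Sommers, Huse and Gullans proposed removing the randomness by imposing translation invariance in space and time~\cite{SHG}. Their classification of such crystalline circuits singled out a ``dense good scrambling class,'' in which local operators appear to fill a finite fraction of the lightcone. They found numerically that its quasicyclic codes have linear contiguous distance and the optimal erasure threshold. They also argued that dense spreading should give a linear code distance. To our knowledge, no threshold or growing distance has been proved for these codes (see Ref.~\cite{Handbook} for a recent summary), and unheralded noise has not been treated.

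Here we address both questions. The threshold is optimal, and the same codes reach the hashing bound for all Pauli noise, already at polylogarithmic depth. The distance grows polynomially, but for periodic inputs it is not linear in the depth.

\subsection{Outline}
Section~\ref{sec:overview} states the results, and Sec.~\ref{sec:case} diagonalizes the dense class. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the distance for general automata. Section~\ref{sec:hash} proves the threshold theorem, and Sec.~\ref{sec:disc} discusses what remains open. Two auxiliary estimates are proved in the appendices.

\section{Overview}\label{sec:overview}
\subsection{Automata and their codes}
A crystalline Clifford circuit with $a$ qubits per unit cell acts on Pauli strings through an $r\times r$ matrix $M$ over $\F_2[u,u^{-1}]$. Here $r=2a$, and $u$ translates by one cell~\cite{Schlingemann,SHG}. After a global shift, the entries of $M$ are polynomials of degree at most some $D\ge1$. The depth $t\geq 1$ counts applications of $M$. The \emph{weight} of a string is the number of cells on which it is nontrivial, which is within a factor $a$ of its qubit weight.

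Running the circuit on a ring of $m$ cells, from a periodic product stabilizer state of positive rate, gives a code of distance $d(m,t)$. Our main case has one input stabilizer per cell, given by a nonzero $s\in\F_2^r$. The stabilizers are then generated by the translates of $h=M^ts$. Reverse the order of the cells in an error string and exchange its $X$ and $Z$ bits, and write the result as $E=\sum_nE_nu^n$ with $E_n\in\F_2^r$. Its syndrome is the ordinary dot product
\begin{equation}\label{eq:syn}
S=\sum_nS_nu^n=h\cdot E ,
\end{equation}
reduced modulo $u^m-1$ on the ring.

Let $d_\infty(t)$ be the least weight of a nonzero polynomial vector $E$ with $h\cdot E=0$. Then
\begin{equation}\label{eq:ring}
d(m,t)\ge\min\{d_\infty(t),\,m/(Dt+1)\}.
\end{equation}
Indeed, a string of weight below $m/(Dt+1)$ has $Dt$ consecutive trivial cells. If we cut the ring there, its syndrome does not wrap around.

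Throughout, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the automaton, the input pattern and the noise, but not on $m$ or $t$.

\subsection{Code distance}
The first result holds however densely local operators spread.

\begin{theorem}\label{thm:upper}
For every $M$ and every periodic product input of positive rate, there is $\alpha\in(0,1)$ such that
\begin{equation}
d(m,t)\le C\,t\,\min\{m,t\}^{-\alpha}
\end{equation}
for all $m$ and $t$. Correcting independent erasures of any fixed positive rate with vanishing failure probability requires $t\ge c(\log m)^{1/(1-\alpha)}$.
\end{theorem}

In particular, depth $O(m)$ gives distance $O(m^{1-\alpha})$.

For the lower bound, call $M$ \emph{nondegenerate} if its characteristic polynomial $\chi$ is irreducible and separable over $\F_2(u)$, and no ratio of two distinct roots is a root of unity. In Sec.~\ref{sec:digits} we define a set of \emph{regular} depths for such an $M$, through a condition on the digits of $t$. This set has natural density one.

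\begin{theorem}\label{thm:lower}
For nondegenerate $M$ there is $\gamma>0$ such that $d_\infty(t)\ge c\,t^\gamma$ for every nonzero $s$ and every regular $t$. The dense class and the $d_f\cong1.9$ class of Ref.~\cite{SHG} are nondegenerate. For the dense class, all depths $t=(4^k-1)/3$ are regular.
\end{theorem}

Some depths must be excluded, since the dense class has $d_\infty(2^k)=O(1)$.

\subsection{Thresholds}
For the dense class $a=2$, so the code stores $m$ logical qubits in $2m$ physical ones. Noise acts at the end of the circuit. Each cell independently receives a pair $(E_n,J_n)$ with law $\nu$, where the flag $J_n$ takes finitely many values and is shown to the decoder. Let $H_\nu=H(E_n|J_n)$, in bits. The hashing bound at rate $1/2$ is the condition $H_\nu<1$. Let $P_F$ be the probability that the best decoder fails to identify the whole error exactly. This bounds the probability of any logical error.

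\begin{theorem}\label{thm:main}
Consider the dense class with any nonzero $s$, and suppose $H_\nu<1$. For all $m$ and all regular $t$,
\begin{equation}\label{eq:main}
P_F\le C\,m\exp\!\big(-c\min\{t^\gamma,\,m/t\}\big).
\end{equation}
Hence $P_F\to0$ as $m\to\infty$ at regular depths in a window $C(\log m)^{1/\gamma}\le t\le c\,m/\log m$.
\end{theorem}

If each qubit is erased with probability $p$, then $H_\nu=4p$. The threshold is therefore exactly $1/4$, the limit set by the capacity $1-2p$~\cite{Bennett}. For depolarizing noise the theorem covers error probabilities up to about $7.4\%$. The code does not depend on the channel.

\section{Case study of the dense class}\label{sec:case}
One layer of the gate $\mathrm{iSWAP}\,(R_X[\pi/2]\otimes R_X[\pi/2])$, followed by the brickwork shift, has the matrix~\cite{SHG}
\begin{equation}\label{eq:M}
M=\begin{pmatrix}u&u&0&0\\u&0&u&u\\0&0&1&1\\1&1&1&0\end{pmatrix}.
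\end{equation}
Thus $D=1$, and our $t$ counts single layers. Other members of the class differ by on-site changes of basis, which only relabel the input and the noise.

\subsection{Eigenvalues}
Let $\F_4=\{0,1,\omega,\omega^2\}$, and let $y$ be a root of
\begin{equation}\label{eq:quad}
y^2+\omega(1+u)y+u=0 .
\end{equation}
Equivalently, $u=\omega^2y(y+\omega)/(y+\omega^2)$. Substitution shows that $M\xi=y\xi$ for
\begin{equation}
\xi=\big(\omega^2(y+\omega)^2,\ \omega(y+\omega)(y+1),\ 1,\ 1+y\big)^T.
\end{equation}
The polynomial in Eq.~\eqref{eq:quad} is irreducible, because it is linear in $u$ with coprime coefficients. Its conjugate under $\omega\leftrightarrow\omega^2$ is different. Their product is therefore $\chi$, and $\chi$ is irreducible over $\F_2(u)$. (For the centered two-layer matrix, this gives the middle coefficient $u^2+u^{-2}$. That agrees with the matrix printed in Ref.~\cite{SHG}; the polynomial printed there has an extra $1$.)

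All four eigenvalues lie in the field $\F_4(y)$:
\begin{align}\label{eq:roots}
y_1&=y,& y_2&=\frac{\omega^2(y+\omega)}{y+\omega^2},\notag\\
y_3&=\frac{\omega y}{y+\omega^2},& y_4&=\omega(y+\omega).
\end{align}
No ratio of two of them is constant, so $M$ is nondegenerate.

\subsection{The edge of the lightcone}
Equation~\eqref{eq:quad} has the power series solution
\begin{equation}\label{eq:z}
y=\omega(1+u)(1+z),\qquad z=\sum_{n\ge1}\omega^{2^{v_2(n)}}u^n ,
\end{equation}
where $v_2(n)$ is the exponent of $2$ in $n$. This follows from $z^2+z=\omega u/(1+u^2)$. The coefficients of $z$ form the period-doubling sequence. We use Eq.~\eqref{eq:z} to embed $\F_4(y)$ in $\F_4((u))$, and write $\ord$ for the order of vanishing in $u$. Note that $\ord y_1=0$.

Reducing $\xi$ with Eq.~\eqref{eq:quad} gives $\xi\cdot E=f+gy$, where
\begin{align}
f&=(\omega+\omega^2u,\ \omega^2+\omega u,\ 1,\ 1)\cdot E,\notag\\
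g&=(1+u,\ \omega+\omega^2u,\ 0,\ 1)\cdot E .
\end{align}
Since $E_0$ is binary, $f(0)=g(0)=0$ forces $E_0=0$. We need two limits on how far $\xi\cdot E$ can vanish.

First, let $E\ne0$ have degree less than $n$. Then
\[
(f+gy_1)(f+gy_2)=f^2+\omega(1+u)fg+ug^2
\]
is a nonzero polynomial of degree at most $2n+1$. Both factors are power series, so
\begin{equation}\label{eq:liouville}
\ord(\xi\cdot E)\le2n+1 .
\end{equation}

Second, let $E$ have weight $w$ and $E_0\ne0$. For large $\ell$,
\begin{equation}\label{eq:pd}
\ord(\xi\cdot E)\ge\ell\quad\Longrightarrow\quad w\ge\exp(c\sqrt{\ln\ell}).
\end{equation}
This is proved in Appendix~\ref{app:pd}.

\section{Sparse logical operators}\label{sec:upper}
We now prove Theorem~\ref{thm:upper}. We multiply translates of a logical operator so that the product has a hole at every scale. The tool is the Frobenius identity $f(u)^2=f(u^2)$, which also underlies the fractal spacetime diagrams of linear automata~\cite{Gutschow}.

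Write $y^n\equiv\sum_{k<r}c_{n,k}(u)y^k$ modulo $\chi$. The coefficient of $y^{r-j}$ in $\chi$ has degree at most $jD$, so $\deg c_{n,k}\le Dn$. Put $W=rD+1$, and fix a power of two $b>r^2W^2$.

We claim that for each $n$ there is a nonzero $f_n\in\F_2[u]$ of degree less than $b$ such that no exponent in any $f_nc_{n,k}$ is congruent to $1,\dots,W$ modulo $b$. Write $n=bn'+\tau$ with $0\le\tau<b$. Frobenius gives
\begin{equation}
c_{n,k}(u)=\sum_{j<r}c_{n',j}(u^b)\,c_{bj+\tau,k}(u).
\end{equation}
It suffices to remove the forbidden exponents from the $r^2$ polynomials $f_nc_{bj+\tau,k}$. Each has degree less than $Wb$. This imposes at most $r^2W^2$ homogeneous linear conditions on $b$ unknowns, which proves the claim.

Now let $t_i=\lfloor t/b^i\rfloor$ and $N=\lfloor\log_b\min\{m,t\}\rfloor$, and set
\begin{equation}
f=\prod_{i<N}f_{t_i}(u^{b^i}).
\end{equation}
We may assume the cell is a period of the input. Let $x$ represent $X$ on an unstabilized input qubit. Since $f\ne0$ and $\deg f<b^N\le m$, the string $fM^tx$ is a nontrivial logical operator.

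Fix $i<N$. By Cayley--Hamilton and Frobenius,
\begin{equation}
M^t=\sum_{k<r}c_{t_i,k}(u^{b^i})\,M^{kb^i+(t\bmod b^i)} .
\end{equation}
The matrix powers on the right have degree less than $rDb^i$. The factors of $f$ with index below $i$ have total degree less than $b^i$, and those with index above $i$ are polynomials in $u^{b^{i+1}}$. So every exponent in $fM^tx$ has the form $nb^i+e$, with $n\not\equiv1,\dots,W\pmod b$ and $0\le e<Wb^i$. Its $i$th digit in base $b$ is therefore not $W$.

All exponents are less than $Dt+b^N$, and each of their lowest $N$ digits avoids one value. Hence
\begin{equation}
d(m,t)\le(Dt/b^N+2)(b-1)^N .
\end{equation}
This is the stated bound, with $\alpha=1-\log_b(b-1)$.

Finally, a logical operator of weight $d$ has at least $m/d^2$ disjoint translates. They are fully erased independently, each with probability at least $p^{ad}$. If one is erased, any decoder makes a logical error with probability at least $1/2$. Vanishing failure thus requires $mp^{ad}/d^2\to0$, so $d\ge c\log m$. For $t\le m$ this gives $t^{1-\alpha}\ge c\log m$, completing the proof.

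\section{Polynomial distance}\label{sec:lower}
Let $M$ be nondegenerate, with splitting field $\K$ and eigenvalues $y_1,\dots,y_r$. Decompose $s=\sum_is_i$ into eigenvectors. Since $\chi$ is irreducible, it is the minimal polynomial of $s$, so the $s_i$ are nonzero and form a basis. Then
\begin{equation}\label{eq:spec}
S=\sum_ix_i,\qquad x_i=y_i^t\,(s_i\cdot E),
\end{equation}
and the $x_i$ are not all zero if $E\ne0$.

We must show that they cannot cancel when $E$ is sparse. We strip off one digit of $t$ at a time, following Derksen's treatment of recurrences in positive characteristic~\cite{Derksen}. The added step is that most digits let us delete a fixed fraction of the terms. The resulting bound resembles the weight bounds of Massey, Costello and Justesen~\cite{Massey}.

\subsection{Good digits and regular depths}\label{sec:digits}
Let $b$ be a power of $4$, unrelated to the base in Sec.~\ref{sec:upper}. Since $\K$ is separable over $\F_2(u)$, every $x\in\K$ has a unique expansion
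\begin{equation}\label{eq:cartier}
x=\sum_{k<b}u^k(\Lambda_kx)^b .
\end{equation}
These Cartier operators $\Lambda_k$ are additive and obey $\Lambda_k(x'^{\,b}x)=x'\Lambda_kx$.

Fix a finite set $\Sigma$ of places of $\K$. Let it contain the zeros and poles of $u$ and $du$, and the poles of all $y_i$ and all entries of the $s_i$, for every choice of $s$. For $x$ regular outside $\Sigma$, let $\|x\|\geq 0$ be its largest pole order. Then $\|x+x'\|\le\max\{\|x\|,\|x'\|\}$ and $\|xx'\|\le\|x\|+\|x'\|$.

If $x=x_0^2+ux_1^2$, then $x_1^2=dx/du$ and $x_0^2=x+u\,dx/du$. So $x_0$ and $x_1$ are regular outside $\Sigma$, with norm at most $\|x\|/2+C_0$ for a constant $C_0$. Iterating gives $\|\Lambda_kx\|\le\|x\|/b+2C_0$.

Choose $R\ge4(2C_0+\|u\|+\max_i\|y_i\|)$, also large enough to bound the norms of the entries of the $s_i$. Let $\B=\{x:\|x\|\le R\}$. This is a Riemann--Roch space over a finite field, so it is a finite additive group. It does not depend on $b$. Define a \emph{type} to be an element
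\begin{equation}
\theta=u^ny_i^\tau\beta,\qquad 0\le n,\tau<b,\quad 0\ne\beta\in\B .
\end{equation}
By the choice of $R$, every type satisfies
\begin{equation}\label{eq:half}
\|\Lambda_k\theta\|\le R/2 .
\end{equation}

Call a digit $\tau\in\{0,\dots,b-1\}$ \emph{bad} if $u^n(y_i/y_{i'})^\tau\beta/\beta'$ is a $b$th power in $\K$ for some $i\ne i'$, some $n\in\mathbb Z$ and some nonzero $\beta,\beta'\in\B$. Otherwise call it \emph{good}.

Few digits are bad. Conjugates have the same field norm, so a relation $(y_i/y_{i'})^k=u^n$ forces $n=0$, and then $k=0$ by nondegeneracy. Nonzero constants are roots of unity, so the divisors of $u$ and $y_i/y_{i'}$ are linearly independent. Some integer combination $\varphi$ of valuations therefore has $\varphi(u)=0$ and $\delta=\varphi(y_i/y_{i'})\ne0$. A bad digit obeys
\begin{equation}\label{eq:bad}
\tau\delta\equiv\varphi(\beta'/\beta)\pmod b .
\end{equation}
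The number of solutions is bounded independently of $b$. We fix $b$ so large that at least $3/4$ of the digits are good.

Number the base-$b$ digits of $t$ from zero, starting with the least significant. Let $N_t(j,j')$ count the good digits in positions $j,\dots,j'-1$. We call $t$ \emph{regular} if
\begin{equation}\label{eq:regular}
N_t(0,j)\ge j/2\quad\text{whenever}\quad(\ln t)^{1/4}\le j\le\log_bt .
\end{equation}
For $t$ uniform in $[b^n,b^{n+1})$, the lowest $n$ digits are independent and uniform. By Hoeffding's inequality the condition at $j$ fails with probability at most $\exp(-j/8)$. Summing over $j$ shows that the regular depths have density one.

\subsection{Cancellation requires many terms}
For the dense class we also need approximate cancellation, which we measure by
\begin{equation}
\Delta=\ord\Big(\sum_ix_i\Big)-\min_i\ord x_i .
\end{equation}

\begin{lemma}\label{lem:cancel}
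There are constants $\gamma_0,C_*>0$ with the following property. Let $j\le j'$, and let the support of $E\ne0$ meet $w$ of the blocks $[kb^j,(k+1)b^j)$. Suppose that $S=0$, or that $M$ is given by Eq.~\eqref{eq:M} and $\Delta\ge C_*b^{j'}$. Then
\begin{equation}
1+w\ge\exp[\gamma_0N_t(j,j')].
\end{equation}
\end{lemma}

\begin{proof}
A \emph{system at level} $l$ is a tuple, not all zero, of the form
\begin{equation}
x_i=y_i^{\lfloor t/b^l\rfloor}\sum_{n\in A_i}u^n\beta_{i,n},\qquad 0\ne\beta_{i,n}\in\B .
\end{equation}
Equation~\eqref{eq:spec} is a system at level $0$. If $\tau$ is digit $l$ of $t$, each term equals
\[
\big(u^{\lfloor n/b\rfloor}y_i^{\lfloor t/b^{l+1}\rfloor}\big)^b\,\theta,\qquad\theta=u^{n\bmod b}y_i^\tau\beta_{i,n}.
\]
We pass to level $l+1$ by applying one additive map to every $x_i$, in one of two ways.

\emph{Plain step.} Apply a $\Lambda_k$ that does not annihilate all the $x_i$. By Eq.~\eqref{eq:half} the result is a system at level $l+1$. The new $A_i$ is contained in $\{\lfloor n/b\rfloor:n\in A_i\}$.

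\emph{Deleting step.} Suppose $\tau$ is good and two entries are nonzero, which we relabel $x_1$ and $x_2$. For $i=1,2$, let $\theta_i$ be the most frequent type in $x_i$. It accounts for at least a fraction $\rho=1/(b|\B|)$ of the terms. Consider the maps
\begin{equation}\label{eq:lambda}
\lambda(x)=(\Lambda_kx)(\Lambda_{k'}\theta_i)+(\Lambda_{k'}x)(\Lambda_k\theta_i),
\end{equation}
with $i\in\{1,2\}$ and $k,k'<b$. Each is additive and obeys $\lambda(x'^{\,b}x)=x'\lambda(x)$. Each sends types into $\B$, by Eq.~\eqref{eq:half}, and annihilates its own $\theta_i$.

Since $\tau$ is good, $\theta_1/\theta_2$ is not a $b$th power. The vectors $(\Lambda_k\theta_1)_k$ and $(\Lambda_k\theta_2)_k$ are thus linearly independent over $\K$. If all $\lambda(x)$ vanish, then $(\Lambda_kx)_k$ is parallel to both, so $x=0$. We may therefore apply a map with $\lambda(x_1)\ne0$. No $|A_i|$ increases, and one of $|A_1|,|A_2|$ loses at least a fraction $\rho$. The product $\prod_i(1+|A_i|)$ shrinks by a factor $1-\rho/2$ or better.

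Now take plain steps up to level $j$, so that every $|A_i|\le w$. From there to level $j'$, take a deleting step at each good digit and a plain step otherwise. This gives
\[
(1+w)^r(1-\rho/2)^{N_t(j,j')}\ge1,
\]
which is the claim with $\gamma_0=\rho/2r$.

It remains to ensure that two entries are nonzero at every level. If $S=0$, this holds because the entries always sum to zero. In the other case it suffices to keep $\Delta>0$. Equation~\eqref{eq:cartier} gives
\[
\min_k\ord\Lambda_kx=\lfloor(\ord x)/b\rfloor .
\]
The $\lambda(x)$ are $\K$-linear combinations of the $\Lambda_kx$. By the injectivity just shown, the converse holds too. There are finitely many types, so all coefficients can be taken from one finite set. Hence $\min_\lambda\ord\lambda(x)$ is within a constant of $(\ord x)/b$.

In either step, let $x_1$ be an entry of least order, and choose the map that minimizes the order of its image. The new value of $\Delta$ is then at least $\Delta/b-C_1$, for a constant $C_1$. At level $l\le j'$ it is at least $C_*b^{j'-l}-2C_1$. This is positive for $C_*=2C_1+1$.
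\end{proof}

Taking $S=0$, $j=0$ and $j'=\lfloor\log_bt\rfloor$ proves $d_\infty(t)\ge ct^\gamma$ at regular depths, with $\gamma=\gamma_0/(2\ln b)$.

\subsection{The square-lattice classes}
For the dense class, let $v_P$ be the valuation of $\F_4(y)$ at $y=P$. Both $v_0-v_\omega$ and $v_{\omega^2}-v_\infty$ vanish on $u$. On the eigenvalues~\eqref{eq:roots} they take the values $(1,-1,1,-1)$ and $(1,-1,-1,1)$. We may thus take $\delta=\pm2$ in Eq.~\eqref{eq:bad}. For $\tau=(b-1)/3$, the number $2\tau$ is at distance $(b+2)/3$ from the multiples of $b$. So this digit is good for large $b$, and we choose $b$ accordingly. All digits of $(4^k-1)/3$ below the leading one equal $\tau$, so these depths are regular.

One layer of the $d_f\cong1.9$ class has
\begin{equation}
\chi=(y+1)^2u^2+y(y^2+y+1)u+y^2(y+1)^2 .
\end{equation}
As a quadratic in $u$, it has coprime coefficients. It splits over $\overline{\F}_2(y)$ only if $\varrho^2$, and hence $\varrho$, has the form $x^2+x$, where $\varrho=(y+1)^2/(y^2+y+1)$. The simple poles of $\varrho$ rule this out. So $\chi$ is absolutely irreducible, and it is separable since it contains $uy^3$. If two roots had constant ratio $\zeta$, then $\chi(\zeta y)$ would be proportional to $\chi(y)$. The $y^4$ and $y^3$ terms then give $\zeta=1$. This completes the proof of Theorem~\ref{thm:lower}.

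To see the exceptional depths, return to the dense class with $t=2^k$. Equation~\eqref{eq:spec} says that $S$ is the trace of $y^t(s_1\cdot E)$ down to $\F_2(u)$. The entries of $s_1$ are a basis of $\K$ over $\F_2(u)$, by Eq.~\eqref{eq:liouville}. So some $E\ne0$, depending only on $t\bmod3$, has $s_1\cdot E\in\omega^{-t}\F_2(u)$. Since $y_1^t+y_2^t=\omega^t(1+u)^t$, the trace down to $\F_4(u)$ already lies in $\F_2(u)$. The full trace vanishes, and $d_\infty(2^k)=O(1)$.

\subsection{Partial syndromes}
From here on $M$ is given by Eq.~\eqref{eq:M}. The \emph{column distance} $\dcol(\ell)$ is the least weight of an $E$ of degree less than $\ell$ with $E_0\ne0$ and $\ord S\ge\ell$. Put $\mu=(\ln t)^{1/3}$.

\begin{lemma}\label{lem:edge}
There is an integer $K\geq 2$ such that the following hold for all large regular $t$.

(a) At least $c\ln t$ of the powers $n=b^j\le t$ are \emph{separating}, meaning that no $E\ne0$ of degree less than $n$ has $\ord S\ge Kn$.

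(b) $\dcol(\lfloor\exp\mu\rfloor)\ge\exp(c\sqrt\mu)$.

(c) $\dcol(d(t+1))\ge d$ for every integer $1\le d\le d_\infty(t)$.
\end{lemma}

\begin{proof}
Since $s_1$ is a fixed multiple of $\xi$ and $\ord y_1=0$,
\begin{equation}\label{eq:delta}
\Delta\ge\ord S-\ord(\xi\cdot E)-C .
\end{equation}

(a) Fix $k_0$ with $\exp(\gamma_0k_0/4)>2$. Split the digit positions below $\lfloor\log_bt\rfloor$ into consecutive windows $[j,j+k_0)$, dropping any remainder. By regularity, at least a third of the windows contain $k_0/4$ or more good digits. Take such a window, put $n=b^j$, and suppose $E$ violates the claim. Equations~\eqref{eq:liouville} and~\eqref{eq:delta} give $\Delta\ge C_*b^{j+k_0}$ if the constant $K$ is large enough. This contradicts Lemma~\ref{lem:cancel} with $w=1$.

(b) Let $\ell=\lfloor\exp\mu\rfloor$, and let $E$ attain $\dcol(\ell)$. If $\ord(\xi\cdot E)\ge\ell/2$, use Eq.~\eqref{eq:pd}. Otherwise $\Delta\ge\ell/2-C$, and Lemma~\ref{lem:cancel} applies with $j=0$ and $j'=\log_b\ell-O(1)$. This $j'$ lies in the range of Eq.~\eqref{eq:regular}, so the weight is at least $\exp(c\mu)$.

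(c) Suppose $E$ has weight less than $d$. Then some nonzero cell is followed by $t$ zero cells inside $[0,d(t+1))$. The part of $E$ before this run has zero syndrome, so its weight is at least $d_\infty(t)\ge d$. This is a contradiction.
\end{proof}

\section{Reaching the hashing bound}\label{sec:hash}
We first study a half-line, with noise on cells $n\ge0$ only. Define
\begin{equation}
\eta_k(\nu)=H(E_0\,|\,S_{\le k},J),
\end{equation}
and let $\pi_k(\nu)$ be the least probability of error in guessing $E_0$ from the same data. Both are nonincreasing in $k$, and only the flags $J_{\le k}$ matter. We show that $\eta_k$ decays, then make the decay fast, and finally close the half-line into a ring.

\subsection{Entropy growth}
While the syndrome bits are not uniformly random, any remaining uncertainty about early errors must raise their entropy. This is the mechanism behind Hochman's theorem on self-similar measures~\cite{Hochman} and the earlier work of Lindenstrauss, Meiri and Peres~\cite{LMP}. Over $\F_2$ it takes an elementary form.

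\begin{lemma}\label{lem:entropy}
If $H_\nu<1$, then $\eta_t(\nu)\le\exp(-\mu)$ for all large regular $t$.
\end{lemma}

\begin{proof}
Let $\sigma_k=H(S_k|S_{<k},J)$. Subtracting the contribution of $E_0$ leaves a shifted copy of the problem, so $H(S_{\le k}|E_0,J)=H(S_{<k}|J)$. Hence
\begin{equation}
\sigma_k=I(E_0;S_{\le k}|J)=H_\nu-\eta_k .
\end{equation}
Write $\bar\eta_n=n^{-1}\sum_{k<n}\eta_k$, which is also nonincreasing.

Let $n$ be separating. Split $S=X+Y$, where $Y$ comes from the cells below $n$ and $X$ from the rest. The two parts, with their flags, are independent. The string $Y_{<Kn}$ determines $E_{<n}$, and $Y_{<n}=S_{<n}$. Therefore
\begin{equation}\label{eq:sumY}
\sum_{k=n}^{Kn-1}H(Y_k|Y_{<k},J)=nH_\nu-\sum_{k<n}\sigma_k=n\bar\eta_n .
\end{equation}
For $k\ge n$ we also have $H(X_k|X_{<k},J)=\sigma_{k-n}$.

Condition on $X_{<k}$, $Y_{<k}$ and $J$. Let $p,q\le1/2$ be the probabilities of the less likely values of $X_k$ and $Y_k$. The binary entropy $H_2$ is concave, so interpolating between $q=0$ and $q=1/2$ gives
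\[
H_2(p+q-2pq)\ge H_2(p)+2q\,[1-H_2(p)].
\]
The average of the left side is at most $\sigma_k$. The variables $p$ and $q$ are independent, and $H_2(\mathbb Eq)\ge H(Y_k|Y_{<k},J)$. Averaging yields
\[
\eta_{k-n}-\eta_k\ge2(1-H_\nu)\,H_2^{-1}\big(H(Y_k|Y_{<k},J)\big).
\]
Sum over $n\le k<Kn$. The left side telescopes to at most $n\bar\eta_n-n\eta_{Kn}$. On the right, use Eq.~\eqref{eq:sumY} and the convexity of $H_2^{-1}$. This gives
\begin{equation}
\eta_{Kn}\le\bar\eta_n-2(1-H_\nu)K\,H_2^{-1}(\bar\eta_n/K).
\end{equation}

Suppose that $\bar\eta_t>\exp(-\mu)$. Since $H_2^{-1}(x)\ge cx/\ln(2/x)$, there is a constant $c_1>0$ with $\eta_{Kn}\le(1-2c_1/\mu)\bar\eta_n$ at every separating $n\le t$. For $n'\ge Kn\mu/c_1$ it follows that
\[
\bar\eta_{n'}\le\frac{Kn}{n'}\bar\eta_n+\eta_{Kn}\le(1-c_1/\mu)\bar\eta_n .
\]
By Lemma~\ref{lem:edge}(a), we can choose $c\mu^3/\ln\mu$ separating scales whose successive ratios are at least $K\mu/c_1$. Thus $\bar\eta_t\le\exp(-c\mu^2/\ln\mu)$, a contradiction for large $t$. So $\eta_t\le\bar\eta_t\le\exp(-\mu)$.
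\end{proof}

\subsection{From small entropy to rare failure}
This decay is too slow for a union bound over cells. We improve it by using the margin between $H_\nu$ and $1$. The steps below adapt two known ideas: smoothing a decoder by reverse hypercontractivity~\cite{MOS,LHV}, and using a large distance to pass from list decoding to unique decoding~\cite{TZ,PSW}.

The decoder can degrade its own data. In each cell, with probability $\epsilon$, it draws a uniform Pauli $Z_n\in\F_2^4$ and a uniform flag $J'_n$. Otherwise it sets $Z_n=0$ and $J'_n=J_n$. By linearity it knows the syndrome $S'$ of $E'=E+Z$. This defines a Markov kernel $T$ on one cell, all of whose entries are at least some $\kappa\in(0,1)$. We fix $\epsilon>0$ so small that $H_{\nu T^k}<1$ for $k\le5$.

\begin{lemma}\label{lem:select}
If $H_\nu<1$, there is $\zeta\in(0,1)$ with the following property. Let $\mathcal L$ be a list of candidates for $E'$ on a fixed set of cells, computed from $(S',J')$. The decoder can select a member so that, conditional on any $(E',J')$ for which $\mathcal L$ contains the truth, a member that is wrong in $w$ cells is selected with probability at most $\zeta^w$.
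\end{lemma}

\begin{proof}
The decoder knows the pairs $(Z_n,J_n)$. Given $(E',J')$, they are independent with laws $P_{E'_n,J'_n}$, where
\[
P_{x,j'}(e,j)\propto\nu(x+e,j)\Pr[Z_n=e,J'_n=j'\,|\,J_n=j].
\]
The last factor is positive. So $P_{x,j'}=P_{x',j'}$ would make $\nu$ invariant under adding $x+x'$. For $x\ne x'$ that would force $H_\nu\ge1$. The overlaps $\sum\sqrt{P_{x,j'}P_{x',j'}}$ with $x\ne x'$ are therefore at most some $\zeta<1$. Select the member under which the observed pairs are most likely. The Bhattacharyya bound gives the claim.
\end{proof}

\begin{lemma}\label{lem:amplify}
If $H_\nu<1$ and $\ell\,\eta_n(\nu T^2)\le1$, then
\begin{equation}
\pi_{n+\ell}(\nu)\le3\exp[-c\,\dcol(\ell)].
\end{equation}
\end{lemma}

\begin{proof}
Work on the cells and syndrome bits $0,\dots,n+\ell$, and mark twice-degraded data with two primes. The chain rule and translation invariance give
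\[
H(E''_{<\ell}|S'',J'')\le\ell\,\eta_n(\nu T^2)\le1 .
\]
Let $\phi(E'',J'')>0$ be the posterior probability of the true prefix $E''_{<\ell}$ given $(S'',J'')$. Then $-\mathbb E\ln\phi\le\ln2$. With $T$ acting on every cell, reverse hypercontractivity (Appendix~\ref{app:rhc}) gives
\begin{equation}\label{eq:rhc}
\mathbb E\big[(T\phi)(E',J')^{-\kappa}\big]\le\exp\big[-\kappa\,\mathbb E\ln\phi(E'',J'')\big],
\end{equation}
and the right side is at most $2$.

Consider the following random guess for $E'_{<\ell}$ from $(S',J')$. Degrade once more, sample a prefix from the posterior, and subtract the added noise. Given $(E',J')$, this guess is correct with probability $T\phi$. Let $\mathcal L$ consist of the prefixes that it outputs with probability at least $\exp(-k)$. Then $|\mathcal L|\le\exp k$. By Markov's inequality, $\mathcal L$ misses the truth with probability at most $2\exp(-\kappa k)$.

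All members of $\mathcal L$ reproduce $S'_{<\ell}$. A member that is wrong at cell $0$ is thus wrong in at least $\dcol(\ell)$ cells. Applying Lemma~\ref{lem:select} and subtracting $Z_0$,
\[
\pi_{n+\ell}(\nu)\le2\exp(-\kappa k)+\exp(k)\,\zeta^{\dcol(\ell)} .
\]
Take $k=\tfrac12\dcol(\ell)\ln(1/\zeta)$.
\end{proof}

We use this lemma twice, for large regular $t$. First take $n=t$ and $\ell=\lfloor\exp\mu\rfloor\le t$. Lemma~\ref{lem:entropy} for $\nu T^5$ and Lemma~\ref{lem:edge}(b) give
\[
\pi_{2t}(\nu T^3)\le3\exp\!\big[-c\exp\big(c(\ln t)^{1/6}\big)\big].
\]
This decays faster than any power of $t$. By Fano's inequality, $\eta_{2t}(\nu T^3)\le t^{-3}$ for large $t$.

Next set $d=\min\{d_\infty(t),\lfloor m/5t\rfloor\}$. We may assume $d\ge1$, since otherwise Eq.~\eqref{eq:main} is trivial. A stabilizer generator has zero syndrome, so $d_\infty(t)\le t+1$. The lemma therefore applies with $n=2t$ and $\ell=d(t+1)\le t^3$. By Lemma~\ref{lem:edge}(c),
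\begin{equation}\label{eq:local}
\pi_N(\nu T)\le3\exp(-cd),\qquad N=2t+d(t+1)<m .
\end{equation}

\subsection{Periodic boundary conditions}
On the ring there is no known starting point for decoding, so we build one more list. Degrade the data once. For a candidate error and a cell $n$, subtract from $S'_n,\dots,S'_{n+N}$ the terms due to the candidate's $t$ cells preceding $n$. Apply the optimal deterministic half-line rule to the result and the flags. The candidate \emph{passes} at $n$ if this rule returns its own value at $n$. Let $\mathcal L$ be the list of candidates that pass at every cell.

For the true $E'$, the subtraction leaves exactly the half-line syndrome of $E'_n,\dots,E'_{n+N}$. These cells are distinct because $N<m$. By Eq.~\eqref{eq:local}, $E'\in\mathcal L$ except with probability $3m\exp(-cd)$.

Two members of $\mathcal L$ that agree on $t$ consecutive cells agree on the next cell, and hence everywhere. Suppose $E'\in\mathcal L$, and consider another member that differs from it in $w$ cells. All $m$ windows of length $t$ contain a difference, so $w\ge m/t$. Some window contains at most $wt/m$ differences, and its contents determine the member. There are thus at most $m(16t)^{wt/m}$ such members. Lemma~\ref{lem:select} gives
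\begin{equation}
P_F\le3m\exp(-cd)+m\sum_{w\ge m/t}\big[(16t)^{t/m}\zeta\big]^w .
\end{equation}

If $(16t)^{t/m}\le\zeta^{-1/2}$, the sum is at most $C\zeta^{m/2t}$, and Eq.~\eqref{eq:main} follows from Theorem~\ref{thm:lower}. Otherwise $m/t\le C\ln(16m)$, and the right side of Eq.~\eqref{eq:main} exceeds $1$ for suitable constants. The same is true for bounded $t$. This proves Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:disc}
One fixed two-qubit gate and a periodic input suffice to reach the hashing bound. Giving up randomness has a cost, but the cost is polylogarithmic. For erasures at rates $0<p<1/4$, the depth that the dense circuit needs lies between $c(\log m)^{1/(1-\alpha)}$ and $C(\log m)^{1/\gamma}$.

The distance criterion is algebraic and makes no use of the fractal dimension. It covers both square-lattice dual-unitary classes that gave good quasicyclic codes in Ref.~\cite{SHG}. It excludes the self-dual kicked Ising class, which failed there and whose two-layer characteristic polynomial is a square.

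Several limits remain. Our exponents $\alpha$ and $\gamma$ are small and unoptimized, so the bounds are asymptotic. They do not account for the finite-size data of Ref.~\cite{SHG}, and Theorem~\ref{thm:main} says nothing at depths proportional to $m$. Theorem~\ref{thm:upper} needs a periodic input, so linear distance remains possible for the random inputs also studied there. We have treated thresholds only for the dense class at rate $1/2$, with noiseless encoding and syndrome extraction. Other rates and the $d_f\cong1.9$ class are natural next cases.

Erasures can be decoded by Gaussian elimination. For general noise, dynamic programming around the ring finds the most likely error in time $m2^{O(t)}$, which is quasipolynomial at polylogarithmic depth. We do not know whether the digit structure used here also yields a polynomial-time decoder.

\appendix
\section{Sparse multiples of the period-doubling series}\label{app:pd}
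Here we prove Eq.~\eqref{eq:pd}. By Eq.~\eqref{eq:z}, $\xi\cdot E=F+Gz$, where $G=\omega(1+u)g$ and $F=f+G$. Let $A$ be the union of the supports of $F$ and $G$. In this appendix $w=|A|$, which is at most three times the weight of $E$. Suppose $E_0\ne0$ and $F+Gz\equiv0\pmod{u^\ell}$. Then $F(0)=0$, so $G(0)\ne0$. We show that
\begin{equation}\label{eq:pdbound}
\ell\le(8w^3)^{2+\log_2w},
\end{equation}
which implies Eq.~\eqref{eq:pd}.

\subsection{Gaps}
A \emph{gap} is an interval in $[0,\ell)$ that avoids $A$. Let $R=2^j$, and consider a gap of length at least $4w^2R$. We claim that $u^R+1$ divides the part $G^-$ of $G$ to the left of the gap.

For a residue class $B$ modulo $2^i$, define
\[
q(B)=\sum_{x\in B}G^-_x,\qquad\psi(B)=\sum_{x\notin B}G^-_x\,\omega^{2^{v_2(n-x)}},
\]
where $n$ is any element of $B$. Call $B$ \emph{active} if $q(B)$ and $\psi(B)$ are not both zero. Its two children $B_0,B_1$ modulo $2^{i+1}$ satisfy
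\[
q(B)=q(B_0)+q(B_1),\quad\psi(B_0)=\psi(B)+\omega^{2^i}q(B_1),
\]
and the same with $0$ and $1$ exchanged.

Suppose $B$ is active and $B_0$ is not. Then $q(B_1)=q(B)$ and $\psi(B_1)=\psi(B)=\omega^{2^i}q(B)$, so $q(B_1)\ne0$. If $B_1$ also had an inactive child, the same argument would give $\psi(B_1)=\omega^{2^{i+1}}q(B_1)$. This is impossible because $\omega^{2^i}\ne\omega^{2^{i+1}}$. Every active class therefore has an active child and at least two active grandchildren.

An active class whose modulus is at most the gap length contains a point of $A$. Otherwise $q(B)=0$, and for $n\in B$ inside the gap, $\psi(B)$ is the coefficient of $u^n$ in $F+Gz$, which also vanishes.

Choose $k$ with $w<2^k\le2w$. An active class modulo $R$ would contain $2^k$ active classes modulo $4^kR\le4w^2R$, and so more than $w$ points of $A$. Hence $q(B)=0$ for all classes modulo $R$, which is the claim.

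\subsection{Clusters}
We finish with a hierarchy of clusters, similar to the one used for codes without string operators~\cite{BH}. Cut $A$ into \emph{$R$-clusters} at every run of at least $4w^2R$ missing integers. Let $\Gamma$ be the power of two with $4w^3\le\Gamma<8w^3$. An $R$-cluster has diameter at most $4(w-1)w^2R<\Gamma R$.

Suppose $\ell>\Gamma^{n+1}$. The $\Gamma^n$-cluster containing $0$ is then followed by a gap of length $4w^2\Gamma^n$ inside $[0,\ell)$. Take any $R$-cluster within it, where $R=\Gamma^i$ and $1\le i\le n$. Apply the claim to the gap after it and, if there is one, the gap before it. This shows that its part of $G$ is divisible by $u^R+1$.

If that part is nonzero, its support has diameter at least $R$. The cluster then contains at least two $(R/\Gamma)$-clusters with nonzero parts of $G$. Since $G(0)\ne0$, induction gives $w\ge2^n$. This fails for $n=\lfloor\log_2w\rfloor+1$, which proves Eq.~\eqref{eq:pdbound}.

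\section{Reverse hypercontractivity}\label{app:rhc}
Equation~\eqref{eq:rhc} is a form of the inequality of Mossel, Oleszkiewicz and Sen~\cite{MOS}. We include a direct proof. For $x>0$ and $0<\kappa<1$,
\begin{equation}\label{eq:point}
(\kappa+(1-\kappa)x)^{-\kappa}\le1-\kappa\ln x+\kappa^2(x-1).
\end{equation}
The two sides and their first derivatives agree at $x=1$. With $X=\kappa+(1-\kappa)x$, the comparison of second derivatives reads $(1+\kappa)(1-\kappa/X)^2\le X^\kappa$. This holds because the logarithm of the left side is at most $\kappa-2\kappa/X\le\kappa\ln X$.

Consider one cell with any law $P$, and put $P'=PT$. Scale $\phi>0$ so that $\mathbb E_{P'}\phi=1$. All entries of $T$ are at least $\kappa$, so we can write $T(x,\cdot)=\kappa P'+(1-\kappa)T_1(x,\cdot)$, where $T_1$ is a Markov kernel with $PT_1=P'$. Then $\mathbb E_PT_1\phi=1$, and Jensen's inequality gives $\mathbb E_P\ln T_1\phi\ge\mathbb E_{P'}\ln\phi$. Averaging Eq.~\eqref{eq:point} at $x=T_1\phi$ gives
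\[
\mathbb E_P(T\phi)^{-\kappa}\le1-\kappa\,\mathbb E_{P'}\ln\phi\le\exp(-\kappa\,\mathbb E_{P'}\ln\phi).
\]

For several cells, use induction. Let $T^{(0)}$ act on the first cell, and let $\mathcal G$ be the geometric mean under $P'$ over the other cells. The induction hypothesis bounds the left side of Eq.~\eqref{eq:rhc} by $\mathbb E_P(\mathcal GT^{(0)}\phi)^{-\kappa}$. The geometric mean is concave, so $\mathcal GT^{(0)}\phi\ge T^{(0)}\mathcal G\phi$. The one-cell inequality for $\mathcal G\phi$ completes the proof.

\end{document}
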